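\documentclass[10pt,twoside]{amsart}
\usepackage{amssymb,amsmath}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Rep}{Rep}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{hypothesis}[theorem]{Hypothesis}

\newcommand{\eps}{\varepsilon}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\numberwithin{equation}{section}

\begin{document}

\title[Completely regular codes with large covering radius]
{Classification of the Completely Regular Codes\\ with Large Covering Radius}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the intersection arrays of the \emph{completely regular codes} in the Hamming graph $H(m,q)$ whose covering radius is at least $K\sqrt{m(q-1)}$, where $K$ is an absolute constant. Neither linearity nor a group action is assumed, and $q$ is arbitrary. If such a code corrects at least one error, we show that it is a binary repetition code or a Cartesian product of perfect single-error-correcting codes. The threshold is best possible apart from the value of $K$. It follows that a completely regular code whose eigenvalues are not in arithmetic progression has covering radius less than $K^2q$ times its dual distance.
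\end{abstract}

\maketitle

\section{Introduction}\label{intro}

The completely regular codes of Delsarte \cite{delsarte} include the perfect codes and the uniformly packed codes, and the linear ones have distance-regular coset graphs \cite[Ch.~11]{bcn}. They have been classified only under additional hypotheses; see the survey \cite{brz}. One such hypothesis is symmetry. A code is \emph{completely transitive} if its automorphism group is transitive on each part of its distance partition \cite{giupra,sole}. Gillespie, Giudici and Praeger \cite{ggp} started the classification of these codes. They showed that if the minimum distance is at least $5$, then only the binary repetition code admits a completely transitive group that is faithful on entries. For later progress see \cite{baihaw,hawpra}. Without a group, Gillespie \cite{gillespie} determined the binary error-correcting completely regular codes whose minimum distance exceeds half their length, and Meyerowitz \cite{meyerowitz} determined the completely regular codes with dual distance $1$.

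Completely regular codes exist with every covering radius, but the known examples with large covering radius fall into very few families. Koolen, Lee, Martin and Tanaka \cite{klmt} studied the \emph{arithmetic} codes, those whose eigenvalues are in arithmetic progression, and classified the linear ones. Arithmetic codes belong to the wider class of \emph{Leonard} codes of \cite{klm}, and it is asked in \cite[Sec.~1]{klmt} whether a completely regular code with large covering radius in a Hamming graph must be Leonard, or closely related to a Leonard code. We show that it is in fact arithmetic once the covering radius exceeds a constant multiple of the square root of the valency. In the following statement $C_i$ is the set of vertices at distance $i$ from $C$, and each vertex of $C_i$ has $b_i$ neighbours in $C_{i+1}$ and $c_i$ neighbours in $C_{i-1}$.

\begin{theorem}\label{main}
There is an absolute constant $K$ with the following property. Let $C$ be a completely regular code in $H(m,q)$ with covering radius $\rho\geq1$, and let $N=\max\{b_0,c_\rho\}$, so that $N\leq m(q-1)$. If $\rho\geq K\sqrt N$, then one of the following holds for some positive integers $\beta,\gamma$.
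\begin{itemize}
\item[(i)] $b_i=(\rho-i)\beta$ and $c_i=i\gamma$ for $0\leq i\leq\rho$.
\item[(ii)] $b_i=(\ell-i)\gamma$ and $c_i=i\gamma$ for $0\leq i<\rho$, where either $\ell=2\rho$ and $c_\rho=2\rho\gamma$, or $\ell=2\rho+1$ and $c_\rho=\rho\gamma$.
\item[(iii)] The completely regular code $C_\rho$ satisfies \textup{(ii)}.
\end{itemize}
In particular, $C$ is arithmetic.
\end{theorem}

All three cases occur (Example \ref{exarith}). For error-correcting codes we identify the codes themselves.

\begin{theorem}\label{maincodes}
Let $C$ be a code in $H(m,q)$ with $|C|\geq2$, minimum distance $\delta\geq3$ and covering radius $\rho\geq K\sqrt{m(q-1)}$. Then $C$ is completely regular if and only if it is equivalent to
\begin{itemize}
\item[(a)] the binary repetition code $\Rep(m,2)$, or
\item[(b)] a product $P_1\times\dots\times P_\rho$ of perfect single-error-correcting codes of length $m/\rho$.
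\end{itemize}
It is completely transitive if and only if \textup{(a)} holds, or \textup{(b)} holds with the $P_i$ pairwise equivalent and completely transitive.
\end{theorem}

The hypothesis of Theorem \ref{main} does not involve the length, and this leads to a bound in terms of the \emph{dual distance} $\delta'$, which is one more than the strength of $C$ as an orthogonal array.

\begin{corollary}\label{cor}
Let $C$ be a completely regular code in $H(m,q)$ with $2\leq|C|<q^m$.
\begin{itemize}
\item[(a)] If $\rho\geq K^2q\delta'$, then the conclusion of Theorem \ref{main} holds.
\item[(b)] If $\delta\geq4$ and $|C|>2$, then $\rho<K\sqrt{m(q-1)}$. Hence, for fixed $q$, such codes satisfy $\delta=O(\sqrt m)$ and $\log_q|C|\geq m-O(\sqrt m\log m)$.
\end{itemize}
\end{corollary}

The thresholds in both theorems, and in Corollary \ref{cor}(a), are best possible apart from the constant, already for $q=2$ (Example \ref{exsharp}). The constant $K$ is effective, but we have not computed it. When $\delta\leq2$ we determine only the intersection array. We also do not settle the conjecture, going back to Neumaier \cite{neu}, that $\delta$ is bounded by an absolute constant when $|C|>2$.

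Section \ref{secdef} contains the notation and two local bounds that hold for every completely regular code. In Section \ref{secineq} we express the second differences of the $b_i$ and $c_i$ as averages over squares of the Hamming graph. These differences are integers, so they vanish wherever the averages are small. In Section \ref{sechyp} we show that a long linear stretch of the array can end abruptly only in the way described by Theorem \ref{main}(ii). Theorem \ref{main} is proved in Section \ref{secproof}, and Theorem \ref{maincodes} and Corollary \ref{cor} in Section \ref{seccodes}.

\section{Definitions and Preliminaries}\label{secdef}

\subsection{Completely regular codes}
The vertices of $H(m,q)$ are the $m$-tuples over an alphabet $Q$ of size $q\geq2$, with entries indexed by $M=\{1,\dots,m\}$. The distance $d(x,y)$ is the number of entries in which $x$ and $y$ differ. For a code $C$ we call $f(x)=d(x,C)$ the \emph{level} of the vertex $x$. Thus $C_i$ is the set of vertices of level $i$, and $\rho$ is the largest level.

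We use Neumaier's form of the definition \cite{neu}: $C$ is \emph{completely regular} if every vertex of $C_i$ has the same number $b_i$ of neighbours in $C_{i+1}$, its \emph{upper neighbours}, and the same number $c_i$ of neighbours in $C_{i-1}$, its \emph{lower neighbours}. Here $b_\rho=c_0=0$. The \emph{eigenvalues of $C$} are those of the tridiagonal \emph{quotient matrix}, whose row $i$ has entries $c_i$, $m(q-1)-b_i-c_i$, $b_i$.

From now on $C$ is completely regular with $\rho\geq1$, and $N=\max\{b_0,c_\rho\}$. In Sections \ref{secdef}--\ref{secproof} all constants implied by the $O$-notation are absolute.

\begin{remark}\label{reverse}
The code $C_\rho$ is completely regular, with level function $\rho-f$ \cite{neu}. We call it the \emph{reverse} of $C$. Applying a statement to $C_\rho$ gives a reversed statement about $C$, in which upper and lower neighbours are interchanged.
\end{remark}

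\begin{example}\label{exarith}
A Cartesian product of $\rho$ completely regular codes, each with covering radius $1$, $b_0=\beta$ and $c_1=\gamma$, is completely regular and satisfies Theorem \ref{main}(i); see \cite{klmt,sole}. Next, divide $\ell\gamma$ binary entries into $\ell$ blocks of size $\gamma$, and take the words whose $\ell$ block sums modulo $2$ are all equal. This code satisfies (ii), and for $\gamma=1$ it is $\Rep(\ell,2)$. Its reverse satisfies (iii).
\end{example}

\begin{example}\label{exsharp}
Let $m=\binom n2$ with $n\geq6$. Identify the vertices of $H(m,2)$ with the graphs on $n$ labelled points, and let $C$ consist of the graphs with all degrees even \cite{rz}. The level of a graph is half its number of points of odd degree. Hence $C$ is completely transitive, with $b_i=\binom{n-2i}2$ and $c_i=\binom{2i}2$. It has $\delta=3$, $\delta'=n-1$ and $\rho=\lfloor n/2\rfloor\sim\sqrt{m/2}$, and it satisfies none of (i)--(iii).
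\end{example}

\subsection{Moves}
A \emph{move} is a pair $s=(i,a)\in M\times Q$, and we say that it \emph{lies in the entry $i$}. We write $xs$ for the vertex obtained from $x$ by setting entry $i$ equal to $a$; possibly $xs=x$. If $s$ and $t$ lie in different entries then $xst=xts$, and otherwise $xst=xt$. Note that $d(xs,ys)\leq d(x,y)$. Given an edge from $x$ to $xu$, we write $\bar u$ for the move that takes $xu$ back to $x$. Put
\[
\nabla_x(s)=f(xs)-f(x),\qquad U(x)=\{s:\nabla_x(s)=1\},\qquad D(x)=\{s:\nabla_x(s)=-1\}.
\]
Then $|U(x)|=b_i$ and $|D(x)|=c_i$ for $x\in C_i$. For $1\leq k\leq\rho$ let
\[
\beta_k=b_{k-1}-b_k,\qquad \gamma_k=c_k-c_{k-1},\qquad \eta_k=2(\beta_k+\gamma_k).
\]
Our first lemma gives the known monotonicity of the intersection numbers in a Hamming graph (compare \cite{koolen}).

\begin{lemma}\label{mono}
Let $y\in C_k$ be an upper neighbour of $x$. Then $\nabla_y(s)\leq\nabla_x(s)$ for every move $s$, with strict inequality if $s$ lies in the entry in which $x$ and $y$ differ. Hence $U(y)\subset U(x)$ and $D(x)\subset D(y)$, and
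\[
|U(x)\setminus U(y)|=\beta_k\geq1,\qquad |D(y)\setminus D(x)|=\gamma_k\geq1 .
\]
In particular $\rho-i\leq b_i\leq N$ and $i\leq c_i\leq N$ for all $i$.
\end{lemma}

\begin{proof}
We have $d(xs,ys)\leq1$, so $f(ys)\leq f(xs)+1$. If $s$ lies in the entry in which $x$ and $y$ differ, then $xs=ys$. The remaining assertions follow.
\end{proof}

An edge inside a level cannot change $U(x)$ by much either.

\begin{lemma}\label{horiz}
Let $1\leq k\leq\rho$. If $x,x'\in C_{k-1}$ are adjacent, then $|U(x)\setminus U(x')|\leq\beta_k+\gamma_k$. If $x,x'\in C_k$ are adjacent, then $|D(x)\setminus D(x')|\leq\beta_k+\gamma_k$.
\end{lemma}

\begin{proof}
By Remark \ref{reverse} it suffices to prove the first assertion. The sets $T=U(x)\setminus U(x')$ and $T'=U(x')\setminus U(x)$ have the same size $t$. Let $v\in T'$. Then $x'v\in C_k$ and $f(xv)\leq k-1$, so $xv$ is a lower neighbour of $x'v$, and $v\notin D(x)$. The set $U(x'v)\subset U(x')$ is disjoint from $T$, so at most $\beta_k$ elements of $T$ lie in $U(xv)$.

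If $u$ is any other element of $T$, then $f(xvu)\leq k-1<f(xu)$. Thus $u$ and $v$ lie in different entries, and $v\in D(xu)\setminus D(x)$. For each $u$ there are only $\gamma_k$ such $v$. Counting the pairs $(u,v)$ gives $t(t-\beta_k)\leq t\gamma_k$.
\end{proof}

\begin{lemma}\label{sens}
Let $s$ be a move and $1\leq k\leq\rho$.
\begin{itemize}
\item[(i)] A vertex $x\in C_{k-1}$ has at most $\eta_k$ upper neighbours $y$ with $\nabla_y(s)\neq\nabla_x(s)$, and at most $\beta_k$ if $s\in U(x)$.
\item[(ii)] A vertex $y\in C_k$ has at most $\eta_k$ lower neighbours $x$ with $\nabla_x(s)\neq\nabla_y(s)$, and at most $\gamma_k$ if $s\in D(y)$.
\end{itemize}
\end{lemma}

\begin{proof}
Part (ii) is the reverse of (i). Suppose that $u\in U(x)$ and $\nabla_{xu}(s)\neq\nabla_x(s)$. By Lemma \ref{mono}, $s\notin D(x)$ and $f(xus)\leq f(xs)$. So if $u$ and $s$ lie in different entries, then $u\in U(x)\setminus U(xs)$.

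If $s\in U(x)$, the same conclusion holds when they lie in the same entry, and there are at most $\beta_k$ choices for $u$. If $\nabla_x(s)=0$, there are at most $\beta_k+\gamma_k$ choices for $u$ outside the entry of $s$ by Lemma \ref{horiz}, and at most $\beta_k$ in that entry by Lemma \ref{mono}.
\end{proof}

\section{Basic Inequalities}\label{secineq}

A path $x,\,xu_1,\,\dots,\,xu_1\cdots u_j$ is \emph{ascending} if the level increases at every step. Its moves then lie in distinct entries, so it spans a $j$-dimensional cube, and each reordering of the moves gives another ascending path. A \emph{square of level $k$} is an ascending path $x,xu,xuv$ with $xu\in C_k$. We denote it by $(x;u,v)$, and its \emph{corners} are $x,xu,xv,xuv$. There are $|C_k|b_kc_k$ squares of level $k$.

Choose an ascending path between two given levels uniformly at random. By complete regularity each of its subpaths is uniformly distributed. Reordering the moves, we see that each two-dimensional face of its cube is a uniformly random square of the appropriate level.

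\begin{definition}
A move $s$ is \emph{irregular} for the square $(x;u,v)$ if it has at least one of the following types, where $z$ ranges over the four corners:
\begin{itemize}
\item[(1)] $s\in U(z)$ if and only if $z=x$;
\item[(2)] $s\in U(z)$ if and only if $z\neq xuv$;
\item[(3)] $s\in D(z)$ if and only if $z=xuv$;
\item[(4)] $s\in D(z)$ if and only if $z\neq x$.
\end{itemize}
For $1\leq k<\rho$, let $e_j(k)$ be the mean number of moves of type $j$ over all squares of level $k$, and let $e(k)=\sum_je_j(k)$. The level $k$ is \emph{flat} if $\beta_k=\beta_{k+1}$ and $\gamma_k=\gamma_{k+1}$.
\end{definition}

Write $1_X$ for the characteristic function of a set $X$ of moves. By Lemma \ref{mono}, the function $1_{U(x)}-1_{U(xu)}-1_{U(xv)}+1_{U(xuv)}$ equals $1$ on moves of type $1$, equals $-1$ on moves of type $2$, and vanishes elsewhere. The same holds for $D$ with types $3$ and $4$. Therefore
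\begin{equation}\label{second}
\beta_k-\beta_{k+1}=e_1(k)-e_2(k),\qquad \gamma_{k+1}-\gamma_k=e_3(k)-e_4(k).
\end{equation}
In particular, \emph{$e(k)\geq1$ whenever $k$ is not flat}.

\begin{lemma}\label{ebounds}
Let $1\leq k<\rho$. Then
\begin{itemize}
\item[(i)] $e_1(k)\leq\beta_k^2/b_k$, \ $e_3(k)\leq\gamma_{k+1}^2/c_k$ \ and \ $e_4(k)\leq\gamma_k\eta_k/b_k$;
\item[(ii)] $e_1(k)\leq2\gamma_k\eta_k/b_k+2\gamma_{k+1}\eta_k/c_k$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Fix $x$ and $u$, so that there are $b_k$ choices for $v$. A move $s$ of type $1$ is one of the $\beta_k$ elements of $U(x)\setminus U(xu)$, and a move of type $4$ is one of the $\gamma_k$ elements of $D(xu)\setminus D(x)$. In both cases $\nabla_{xv}(s)\neq\nabla_x(s)$, so Lemma \ref{sens}(i) gives the bounds for $e_1$ and $e_4$. The bound for $e_3$ is the reverse of that for $e_1$.

(ii) We divide the moves $s$ of type $1$ into three classes, according to the values of $\nabla_z(s)$ at $z=x,xu,xv,xuv$.

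Suppose first that $s$ lies in $D(xu)$ or in $D(xv)$. The count used for $e_4$ shows that such moves contribute at most $2\gamma_k\eta_k/b_k$.

Suppose next that the values are $1,0,0,-1$. Given $xu$ and $v$, there are $\gamma_{k+1}$ choices for $s\in D(xuv)\setminus D(xu)$. By Lemma \ref{sens}(ii), at most $\eta_k$ of the $c_k$ lower neighbours of $xu$ can then be $x$. The contribution is at most $\gamma_{k+1}\eta_k/c_k$.

In the remaining case the values are $1,0,0,0$. By Lemma \ref{mono}, $s$ does not lie in the entry of $u$ or of $v$. The vertices $p=xus$, $p\bar u=xs$ and $pv\bar u=xvs$ have level $k$, while $pv$ has level $k+1$. There are $|C_k|b_k$ choices for $p$ and $v\in U(p)$, and then $\gamma_{k+1}$ choices for $\bar u\in D(pv)\setminus D(p)$. These determine $xs$ and $u$. Finally $x$ is a lower neighbour of $xs$ with $\nabla_x(u)\neq\nabla_{xs}(u)$, which leaves at most $\eta_k$ choices for $x$, and hence for $s$. Dividing by the number of squares, we find that the contribution is at most $\gamma_{k+1}\eta_k/c_k$.
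\end{proof}

Next we show that irregular moves persist from one level to the next.

\begin{lemma}\label{persist}
Whenever the levels involved lie in $[1,\rho-1]$, we have
\begin{align*}
e(k-1)&\geq\Bigl(1-\frac{\eta_{k-1}+2\eta_k+\eta_{k+1}}{c_{k-1}}\Bigr)e(k),\\
e(k+1)&\geq\Bigl(1-\frac{\eta_k+2\eta_{k+1}+\eta_{k+2}}{b_{k+1}}\Bigr)e(k).
\end{align*}
\end{lemma}

\begin{proof}
Choose a square $(x;u,v)$ of level $k$, and then $w\in D(x)$, uniformly at random. Then $(xw;u,v)$ is a uniformly random square of level $k-1$, and $zw$ is a lower neighbour of $z$ for each corner $z$ of the first square. Fix the first square and a move $s$. By Lemma \ref{sens}(ii), for all but $\eta_{k-1}+2\eta_k+\eta_{k+1}$ choices of $w$ we have $\nabla_{zw}(s)=\nabla_z(s)$ at all four corners. For these choices $s$ has the same types for both squares. This proves the first inequality, and the second is its reverse.
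\end{proof}

\begin{lemma}\label{mostflat}
Let $0<\eps<1/4$. All but $O(\sqrt{N/\eps})$ of the levels $k\in[1,\rho-1]$ are flat and satisfy $\beta_k^2\leq\eps b_k$ and $\gamma_k^2\leq\eps c_k$.
\end{lemma}

\begin{proof}
By Remark \ref{reverse}, it suffices to count the $k$ with $\beta_k\neq\beta_{k+1}$ or $\beta_k^2>\eps b_k$. Let $B\leq N$ be a power of $2$, let $J$ be the interval of those $k$ with $B\leq b_k<2B$, and let $\theta=\lfloor\sqrt{\eps B}\rfloor$. If the first element of $J$ is omitted, the remaining $\beta_k$ with $k\in J$ have sum less than $B$. So at most $1+\sqrt{B/\eps}$ elements of $J$ have $\beta_k>\theta$, and these include all those with $\beta_k^2>\eps b_k$. Likewise at most two elements of $J$ have $\beta_k>B/2$.

Let $k\in J$ with $\beta_k\leq B/2$, and put $t_k=\min\{\beta_k,\theta\}$. The function $t-t^2/B$ is increasing on $[0,B/2]$, so \eqref{second} and Lemma \ref{ebounds}(i) give
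\[
\beta_{k+1}\geq\beta_k-\beta_k^2/B\geq t_k-t_k^2/B>t_k-1 .
\]
Hence $\beta_{k+1}\geq t_k$. So the sequence $\min\{\beta_k,\theta\}$ decreases at most twice along $J$, and therefore increases at most $3\theta$ times. If $k\in J$, $\beta_k\leq\theta$ and $\beta_{k+1}\neq\beta_k$, then either this sequence increases at $k$, or $\beta_{k+1}>\theta$. Thus $J$ contains $O(\sqrt{B/\eps})$ of the levels being counted. Summing over $B$ completes the proof.
\end{proof}

\section{A Hypothesis on the End of a Flat Run}\label{sechyp}

By Lemma \ref{persist}, a run of flat levels on which $e(i)$ is small can end only with a very large value of some $\eta_i$. This section deals with that situation. Here $\eps$ is a sufficiently small positive constant, and the implied constants do not depend on it. We assume the following throughout the section.

\begin{hypothesis}\label{hyp}
Let $500\leq k<\rho$, and suppose that $\beta_i=\beta$ and $\gamma_i=\gamma$ for $k-500<i\leq k$, and that $e(i)\leq\eps$ for $k-500<i<k$. Writing $b=b_k$, $c=c_k$ and $\eta=2(\beta+\gamma)$, suppose also that
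\[
\gamma\eta\leq\eps c,\qquad \gamma N\leq\eps c^2,\qquad \eta_{k+1}\geq c/2 .
\]
\end{hypothesis}

We shall show that, near $C_k$, the level function is the minimum of two functions whose sum is constant. The model is $\Rep(m,2)$, where these are the distances to the two codewords.

\subsection{Parallel and opposite vertices}
Call a vertex \emph{low} if its level is at most $k$. Every vertex occurring in this section has level at least $k-400$. By Lemma \ref{mono}, a low vertex $p$ therefore satisfies $c-O(\gamma)\leq|D(p)|\leq c$, and at most $\gamma$ moves of $D(p)$ lie in any one entry. For sets of moves we write $X\approx Y$ if their symmetric difference has size $O(\eta)$. Note that $\eta\leq\eps c$.

\begin{lemma}\label{dichotomy}
Let $p,p'$ be low vertices of level at least $k-100$ with $d(p,p')\leq100$. Then exactly one of the following holds.
\begin{itemize}
\item[(a)] $D(p)\approx D(p')$ and $U(p)\approx U(p')$.
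\item[(b)] $|D(p)\cap D(p')|=O(\gamma)$, and both $D(p)\setminus U(p')$ and $D(p')\setminus U(p)$ have size $O(\eta)$.
\end{itemize}
Case \textup{(a)} holds if $p$ and $p'$ are joined by a walk of at most $300$ steps through low vertices.
\end{lemma}

\begin{proof}
We first check that any two adjacent low vertices $z,z'$ satisfy the relations in (a). If their levels differ, this is Lemma \ref{mono}. Otherwise $D(z)\approx D(z')$ by Lemma \ref{horiz}. Choosing $w\in D(z)\cap D(z')$, we then get $U(z)\approx U(zw)\approx U(z'w)\approx U(z')$ from the same two lemmas. This proves the last assertion.

Suppose that there is a sequence $S$ of $100$ moves which descends from $p$ at every step, and which visits only low vertices when applied to $p'$. Then $f(pS)\leq k-100$ and $d(pS,p'S)\leq100$, so a shortest path from $pS$ to $p'S$ is low. Hence (a) holds.

If $|D(p)\cap D(p')|>200\gamma$, such a sequence can be chosen greedily, each move lying in both of the current sets $D$, because each of these sets loses only $\gamma$ elements at each step. It can also be chosen greedily if $|D(p)\setminus U(p')|$ exceeds a suitable multiple of $\eta$. In that case we take each move from the current version of this difference, which changes by $O(\eta)$ elements at each step. The same applies with $p$ and $p'$ interchanged. So if (a) fails then (b) holds. They cannot both hold, as $\eta\leq\eps c$.
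\end{proof}

We call $p$ and $p'$ \emph{parallel} in case (a) and \emph{opposite} in case (b). All pairs of low vertices compared below satisfy the conditions of Lemma \ref{dichotomy}. Since the two cases are far apart, being parallel is a transitive relation.

\begin{lemma}\label{oppexists}
Let $y$ be an upper neighbour of $x\in C_k$. Then there exists $\hat x\in C_k$ opposite to $x$ with $d(\hat x,y)\leq2$. In particular $b\geq c-O(\eta)$.
\end{lemma}

\begin{proof}
At least $\eta_{k+1}/4\geq c/8$ moves $s$ satisfy $\nabla_y(s)<\nabla_x(s)$. For $w\in D(x)$, both $x$ and $yw$ are upper neighbours of $xw$, so $\nabla_x$ and $\nabla_{yw}$ differ on at most $\eta$ moves. By averaging, there is a move $s$ with $\nabla_y(s)<\nabla_x(s)$ such that $\nabla_{yw}(s)=\nabla_x(s)$ for all but $8\eta$ of the moves $w\in D(x)$. If such a $w$ does not lie in the entry of $s$, then
\[
f(ysw)=f(yws)=k+\nabla_x(s)\geq k+1+\nabla_y(s)=f(ys).
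\]
Hence $|D(ys)\cap D(x)|=O(\eta)$. The level of $ys$ is $k$ or $k+1$. Let $\hat x$ be $ys$ in the first case, and a lower neighbour of $ys$ in the second. Then $D(\hat x)\subseteq D(ys)$, so $\hat x$ is not parallel to $x$. The bound on $b$ follows from Lemma \ref{dichotomy}(b).
\end{proof}

\subsection{Continuing the level function}
We say that an event holds \emph{with high probability} if its probability is at least $1-O(\eps)$. For $p\in C_k$, a \emph{$p$-sample} is a sequence $S$ of $20$ independent, uniformly random elements of $D(p)$. With high probability its moves lie in distinct entries and avoid any prescribed bounded set of entries, so that they commute with any prescribed bounded set of moves. If $p'$ is a given low vertex parallel to $p$, then with high probability $S$ descends from $p'$ at every step.

\begin{lemma}\label{continue}
Let $p\in C_k$ and let $S$ be a $p$-sample. For each vertex $z$ with $d(z,p)\leq20$ there is an integer $F_p(z)$ such that, with high probability, $zS$ is low, is parallel to $p$, and has level $F_p(z)-20$. The function $F_p$ has the following properties.
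\begin{itemize}
\item[(i)] $f\leq F_p$, and $F_p$ changes by at most $1$ along an edge.
\item[(ii)] $F_p(z)\leq k$ if and only if $z$ is low and parallel to $p$, and then $F_p(z)=f(z)$.
\item[(iii)] Let $p'\in C_k$ with $d(p,p')\leq20$. If $p'$ is parallel to $p$, then $F_p=F_{p'}$ wherever both are defined.
\item[(iv)] Let $p'\in C_k$ with $d(p,p')\leq20$, let $d(z,p)\leq19$, and choose $w\in D(p')$ uniformly. With high probability, $F_p(zw)-F_p(z)$ equals $-1$ if $p'$ is parallel to $p$, and $1$ if $p'$ is opposite to $p$.
\end{itemize}
\end{lemma}

\begin{proof}
With high probability $f(pS)=k-20$. Then a shortest path from $pS$ to $zS$ is low, so $zS$ is low and parallel to $p$. Let $S'$ be a second, independent $p$-sample. With high probability
\[
f(zS)-20=f(zSS')=f(zS'S)=f(zS')-20 .
\]
Two independent copies of $f(zS)$ therefore agree with high probability, so $f(zS)$ takes a single value with high probability. This defines $F_p(z)$.

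Part (i) holds because $d(z,zS)\leq20$ and $d(zS,z'S)\leq d(z,z')$. If $z$ is low and parallel to $p$, then $S$ descends from $z$ with high probability, so $F_p(z)=f(z)$. Conversely, if $F_p(z)\leq k$, then with high probability $f(zS)\leq k-20$, and the walk from $z$ to $zS$ is low. This proves (ii). In (iii) we have $D(p)\approx D(p')$, so a $p$-sample and a $p'$-sample can be coupled to agree with high probability.

For (iv), choose $S$ independently of $w$. By Lemma \ref{dichotomy}, with high probability $w\in D(zS)$ in the parallel case and $w\in U(zS)$ in the opposite case. Also $zSw=zwS$ has level $F_p(zw)-20$ with high probability, and (iv) follows.
\end{proof}

The next argument is modelled on the classical bounds of Fisher and Tits \cite{tits}, which prevent a Steiner system from having very large blocks.

\begin{lemma}\label{fisher}
We have $b\leq(1+O(\eps))c$.
\end{lemma}

\begin{proof}
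Fix $x\in C_{k-1}$, and consider the vertices of $C_k$ that are within distance $4$ of $x$ and opposite to $x$. Let $p_1,\dots,p_r$ represent their parallel classes. The sets $D(p_i)\cap U(x)$ have size $c-O(\eta)$, and any two of them share $O(\gamma)$ elements. If $r'\leq\min\{r,3N/c\}$, then $r'\gamma\leq3\eps c$, so the union of $r'$ of these sets has size at least $(1-O(\eps))r'c$. This union has size at most $b_{k-1}\leq N$, and the interval $[2N/c,3N/c]$ contains an integer. It follows that $r<2N/c$, and then that
\[
r\leq(1+O(\eps))\,b_{k-1}/c .
\]

Let $B_i=\{u:F_{p_i}(xu)=F_{p_i}(x)-1\}$. For $u\in B_i$ and a $p_i$-sample $S$, with high probability $xS$ is low and $u\in D(xS)$. Taking expectations gives $|B_i|\leq(1+O(\eps))c$. Call a square $(x;u,v)$ \emph{covered} if $u,v\in B_i$ for some $i$. Of the $b_{k-1}b$ squares that start at $x$, at most $\sum_i|B_i|^2\leq(1+O(\eps))b_{k-1}c$ are covered. This holds for every $x\in C_{k-1}$, so it suffices to show that a uniformly random square of level $k$ is covered with high probability.

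Choose uniformly $y\in C_{k+1}$ and a lower neighbour $p$ of $y$. Let $\hat p$ be given by Lemma \ref{oppexists}, and put $G=F_{\hat p}$. Now choose uniformly $w\in D(p)$ and $w'\in D(yw)$, and let $x=yww'$. The relation $w_2\in D(yw_1)$ on $D(y)$ is symmetric and regular of valency $c$. Hence $w$ is uniformly distributed in $D(y)$, and $(x;\bar w',\bar w)$ is a uniformly random square.

Since $D(yw)\approx D(p)$, two applications of Lemma \ref{continue}(iv) show that $G(x)=G(y)+2$ with high probability. In that case $G(yw)=G(yw')=G(x)-1$. The vertex $x$ is parallel to $p$, so $\hat p$ is opposite to $x$, and $d(\hat p,x)\leq4$. By Lemma \ref{continue}(iii), the square is covered.
\end{proof}

Let $\tau=0$ if $c_{k+1}>3c/2$, and let $\tau=1$ otherwise.

\begin{lemma}\label{reflect}
Let $x\in C_k$, let $\hat x\in C_k$ be opposite to $x$ with $d(x,\hat x)\leq3$, and put $F=F_x$ and $G=F_{\hat x}$. Then every vertex $z$ with $d(z,x)\leq4$ satisfies
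\[
F(z)+G(z)=2k+2+\tau,\qquad f(z)=\min\{F(z),G(z)\}.
\]
\end{lemma}

\begin{proof}
If a low vertex $p$ with $d(p,x)\leq11$ were opposite to both $x$ and $\hat x$, then $U(x)$ would contain $2c-O(\eta)$ elements of $D(p)\cup D(\hat x)$, contrary to Lemma \ref{fisher}. So every such $p$ is parallel to $x$ or to $\hat x$.

By Lemma \ref{continue}(iv), most moves of $D(x)$ lower $F$ and raise $G$ at a given vertex, while most moves of $D(\hat x)$ do the reverse. As $|F(z)-k|\leq4$, at most four such moves take $z$ to a vertex $x'$ with $F(x')=k$. Then $x'\in C_k$ is parallel to $x$, so most moves of $D(\hat x)$ lie in $U(x')$. One more move therefore gives an upper neighbour $y$ of $x'$ with
\[
F(y)=k+1,\qquad F(y)+G(y)=F(z)+G(z).
\]
By Lemma \ref{oppexists}, some vertex of $C_k$ within distance $2$ of $y$ is opposite to $x'$, and hence parallel to $\hat x$. So $G(y)\in\{k+1,k+2\}$.

If $G(y)=k+1$, then most $w\in D(\hat x)$ satisfy $f(yw)\leq G(yw)=k$, and so lie in $D(y)$. Since also $D(x')\subset D(y)$, we get $c_{k+1}\geq(2-O(\eps))c$. Thus $\tau=0$.

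If $G(y)=k+2$, then no lower neighbour of $y$ is parallel to $\hat x$, so all of them are parallel to $x'$. Count the pairs $(w,w')\in D(y)\times D(x')$ with $w'\in D(yw)$. Each $w$ lies in $c-O(\eta)$ pairs and each $w'$ in $c$ pairs, so $c_{k+1}\leq(1+O(\eps))c$. Thus $\tau=1$.

In both cases $G(y)=k+1+\tau$, which proves the first equation. It follows that $f(z)\leq\min\{F(z),G(z)\}\leq k+1$. Equality in the first of these inequalities is clear if $f(z)=k+1$. If $z$ is low, it follows from the first paragraph and Lemma \ref{continue}(ii).
\end{proof}

\subsection{The exact parameters}
So far our estimates have been approximate. The bound on $e(i)$ in Hypothesis \ref{hyp} makes them exact.

\begin{lemma}\label{exact}
Let $t\in\{1,2,3\}$. There exist $x\in C_k$ and a vertex $z$ with $d(x,z)=t$ and $F_x(z)=k+t$, such that exactly $b-t\beta$ moves raise $F_x$ at $z$, and exactly $c+t\gamma$ moves lower it.
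\end{lemma}

\begin{proof}
Choose $x\in C_k$ uniformly. Given $x$, choose independently two $x$-samples $S,S'$ and a sequence $T$ of $t$ independent uniform elements of $U(x)$. Put $z=xT$, and for a vertex $p$ define
\[
\Phi(p)=\bigl(1_{U(p)}-1_{U(pT)},\ 1_{D(pT)}-1_{D(p)}\bigr).
\]
Low vertices $p$ parallel to $x$ satisfy $D(p)\approx D(x)$ and $U(p)\approx U(x)$, and these sets have size at least $c-O(\eta)$. So we may couple our choices, with high probability, to the following process: descend uniformly at random from $x$ for $20$ steps to $xS$; from there descend for $20$ further steps to $xSS'$; and independently ascend from $xS$ for $t$ steps to $xST$. In this process the path from $xSS'$ through $xS$ to $xST$ is a uniformly random ascending path from level $k-40$ to level $k-20+t$.

The cube spanned by this path has a bounded number of two-dimensional faces, and each has an irregular move with probability at most $\eps$. If none has, then $p\mapsto1_{U(p)}$ and $p\mapsto1_{D(p)}$ are affine functions on the cube, so $\Phi(xS)=\Phi(xSS')$. By symmetry, with high probability
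\[
\Phi(xS)=\Phi(xSS')=\Phi(xS'S)=\Phi(xS').
\]
With high probability we also have $zS=xST$, $f(xS)=k-20$ and $f(zS)=k-20+t$.

Fix $x$ and $T$ for which all this holds with high conditional probability. Then $F_x(z)=k+t$, and $\Phi(xS)$ takes a single value $(\phi,\psi)$ with high probability. Moreover $\sum_s\phi(s)=t\beta$ and $\sum_s\psi(s)=t\gamma$.

Now fix any move $s$. With high probability
\[
\nabla_{xS}(s)=F_x(xs)-F_x(x),\qquad \nabla_{zS}(s)=F_x(zs)-F_x(z),
\]
so some $S$ satisfies these equations together with $zS=xST$ and $\Phi(xS)=(\phi,\psi)$. By Lemmas \ref{oppexists} and \ref{reflect}, $F_x$ agrees with $f$ at $x$ and its neighbours. Hence $1_{U(x)}-\phi$ is the characteristic function of the set of moves that raise $F_x$ at $z$, and $1_{D(x)}+\psi$ is that of the set of moves that lower it. Summing over all moves gives the result.
\end{proof}

\begin{proposition}\label{fold}
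If Hypothesis \ref{hyp} holds with $\eps$ sufficiently small, then
\[
\rho=k+1,\qquad\beta=\gamma,\qquad b=c+(2+\tau)\gamma,\qquad c_{k+1}=(2-\tau)(c+\gamma).
\]
\end{proposition}

\begin{proof}
By Lemmas \ref{oppexists} and \ref{reflect}, every vertex within distance $2$ of $C_k$ has level at most $k+1$. So $\rho=k+1$.

Apply Lemma \ref{exact} with $t=2+\tau$, and let $F,G$ be as in Lemma \ref{reflect}. Then $G(z)=k$, and $f=G=2k+2+\tau-F$ at $z$ and its neighbours. So $z\in C_k$, the moves that raise $F$ at $z$ form $D(z)$, and those that lower it form $U(z)$. Thus $b-t\beta=c$ and $c+t\gamma=b$. This gives $\beta=\gamma$ and the value of $b$.

Now apply Lemma \ref{exact} with $t=1$, so that $z\in C_{k+1}$. By Lemma \ref{reflect}, $f(zs)=k$ if and only if either $F(zs)=k$, or $\tau=0$ and $F(zs)=k+2$. Hence
\[
c_{k+1}=(c+\gamma)+(1-\tau)(b-\beta)=(2-\tau)(c+\gamma).\qedhere
\]
\end{proof}

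\section{Proof of Theorem \ref{main}}\label{secproof}

Let $\eps$ be a sufficiently small absolute constant, and let $K$ be sufficiently large in terms of $\eps$. Suppose that $\rho\geq K\sqrt N$. Since $N\geq\rho$, we have $\rho\geq K^2$. Call a level $i\in[\rho/3,2\rho/3]$ \emph{good} if it is flat and
\begin{equation}\label{good}
\beta_i^2\leq\eps b_i,\quad\gamma_i^2\leq\eps c_i,\quad\beta_iN\leq\eps b_i^2,\quad\gamma_iN\leq\eps c_i^2,\quad\eta_i\leq\eps\rho .
\end{equation}
Summing over this range and using Lemma \ref{mono}, we have
\[
\sum\frac{\beta_{i+1}}{b_i^2}\leq\sum\Bigl(\frac1{b_{i+1}}-\frac1{b_i}\Bigr)=O(1/\rho),
\]
and similarly $\sum\gamma_i/c_i^2=O(1/\rho)$. Also $\sum\eta_i\leq4N$. So only $O(N/(\eps\rho))$ flat levels violate one of the last three conditions in \eqref{good}. By Lemma \ref{mostflat}, the number of levels in the range that are not good is
\[
O\bigl(\sqrt{N/\eps}+N/(\eps\rho)\bigr),
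\]
which is less than $\rho/10^4$ when $K$ is large. Hence there are $1001$ consecutive good levels. On them $\beta_i$ and $\gamma_i$ take constant values $\beta$ and $\gamma$. The statement of the theorem is unchanged by reversal, so we may assume that $\beta\geq\gamma$. Then $\eta=2(\beta+\gamma)\leq4\beta$. Let $h$ be the largest of these $1001$ levels.

\emph{Extending the run downwards.} Let $j\geq0$ be least such that the levels $j+1,\dots,h$ are flat. For $j<i\leq h$, equation \eqref{second} and Lemma \ref{ebounds}(i) give
\begin{equation}\label{edown}
e(i)=2e_1(i)+2e_4(i)\leq\frac{2\beta^2+2\gamma\eta}{b_h}\leq10\eps .
\end{equation}
Suppose that $j\geq1$. Then $j$ is not flat, so $e(j)\geq1$, and Lemma \ref{persist} gives $\eta_j+3\eta\geq(1-10\eps)b_{j+1}$. As $\beta\leq\eps b_{j+1}$, it follows that $\eta_j\geq b_j/2$. By \eqref{good} we also have $\beta\eta\leq4\eps b_j$ and $\beta N\leq\eps b_j^2$. So the reverse of $C$ satisfies Hypothesis \ref{hyp} at level $\rho-j$, with $10\eps$ in place of $\eps$. By Proposition \ref{fold}, $j=1$ and $c_1>b_1$. Thus $j\leq1$ in all cases, and so $c_h\geq(h-1)\gamma\geq\rho\gamma/4$. Since $\eta\leq\eps\rho$, we obtain
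\begin{equation}\label{clarge}
\gamma\eta\leq4\eps c_i\quad\text{for all }i\geq h .
\end{equation}

\emph{Extending the run upwards.} Let $k\leq\rho$ be greatest such that the levels $h,\dots,k-1$ are flat. We claim that $e(i)=O(\eps)$ for $h\leq i<k$. By \eqref{second}, \eqref{clarge} and both parts of Lemma \ref{ebounds},
\[
e(i)=2e_1(i)+2e_3(i)\leq\frac{4\gamma\eta}{b_i}+\frac{4\gamma\eta+2\gamma^2}{c_i}\leq\frac{4\gamma\eta}{b_i}+20\eps .
\]
This is at most $36\eps$ whenever $\gamma\eta\leq4\eps b_i$, and in particular for $i=h$. The remaining levels form a final segment of $[h,k-1]$ on which $b_i<\beta\gamma/\eps$. There are at most $2\gamma/\eps$ of them, because $b_i$ falls by $\beta$ at each step. For each of them, Lemma \ref{persist} and \eqref{clarge} give
\[
e(i)\leq(1-16\eps/\gamma)^{-1}e(i-1).
\]
The product of $2\gamma/\eps$ such factors is bounded by an absolute constant, and the claim follows.

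Suppose that $k<\rho$. Then $e(k)\geq1$, so Lemma \ref{persist} gives $3\eta+\eta_{k+1}\geq(1-O(\eps))c_{k-1}$. By \eqref{clarge} this implies that $\eta_{k+1}\geq c_k/2$. Together with \eqref{good}, \eqref{edown}, \eqref{clarge} and the claim, this shows that Hypothesis \ref{hyp} holds with $O(\eps)$ in place of $\eps$. By Proposition \ref{fold}, $k=\rho-1$ and $b_{\rho-1}>c_{\rho-1}$.

\emph{Conclusion.} We have $j\in\{0,1\}$ and $k\in\{\rho-1,\rho\}$. The sequence $b_i-c_i$ is decreasing, so we cannot have both $j=1$ and $k=\rho-1$. If $j=0$ and $k=\rho$, then every level is flat and (i) holds. If $j=0$ and $k=\rho-1$, then $c_i=i\gamma$ for $i<\rho$, and Proposition \ref{fold} gives (ii) with $\ell=2\rho+\tau$. If $j=1$ and $k=\rho$, the same reasoning applies to the reverse of $C$, and (iii) holds.

Finally, the eigenvalues of $C$ are $m(q-1)-i(\beta+\gamma)$ for $0\leq i\leq\rho$ in case (i) \cite[Sec.~3.1]{klmt}. In cases (ii) and (iii) the array is, up to reversal, $\gamma$ times that of the folded $\ell$-cube \cite[Sec.~9.2]{bcn}, so the eigenvalues are $m(q-1)-4i\gamma$. Thus $C$ is arithmetic. \qed

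\section{Proof of Theorem \ref{maincodes} and Corollary \ref{cor}}\label{seccodes}

For linear codes, a product decomposition of the following kind was obtained in \cite{klmt} from the coset graph.

\begin{proposition}\label{product}
Let $C$ be a completely regular code in $H(m,q)$ with $|C|\geq2$ and $\delta\geq3$ whose intersection numbers are as in Theorem \ref{main}\textup{(i)}. Then, after a permutation of the entries, $C$ is a product of $\rho$ perfect single-error-correcting codes of length $m/\rho$.
\end{proposition}

\begin{proof}
As $\delta\geq3$ we have $\gamma=c_1=1$, and so
\begin{equation}\label{onedown}
D(xu)=D(x)\cup\{\bar u\}\quad\text{for all }x\text{ and all }u\in U(x).
\end{equation}
If $z$ is a nearest codeword to $x$, it follows that $D(x)$ consists of the $f(x)$ moves that restore an entry of $z$. In particular $z$ is unique. Also, adjacent vertices $x$ and $xs$ of the same level satisfy $U(x)=U(xs)$. Indeed, a move $u\in U(x)\setminus U(xs)$ would lie outside the entry of $s$ and give $s\in D(xu)\setminus D(x)$, contrary to \eqref{onedown}.

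For $u\in U(x)$, call $B(x,u)=U(x)\setminus U(xu)$ a \emph{cell} of $x$. It has size $\beta$ and contains $u$. Let $v\in B(x,u)$. By \eqref{onedown}, $xuv$ has the same level as $xu$ and $xv$, and it is equal or adjacent to each of them. Hence $U(xu)=U(xv)$, and so the cells of $x$ partition $U(x)$. Adjacent vertices $x,x'$ of the same level have the same cells, since $U(xu)=U(x'u)$ for $u\in U(x)$. If $y=xv$ is an upper neighbour of $x$ and $u\in U(y)$, then $B(x,u)$ is contained in $U(y)$ and disjoint from $U(yu)\subset U(xu)$. So the cells of $y$ are the cells of $x$ other than $B(x,v)$.

If $z\in C$, then $U(z)$ consists of all moves that change $z$, and by Lemma \ref{mono} those in a given entry lie in a single cell. The cells of $z$ therefore define a partition $\pi(z)$ of $M$ into $\rho$ blocks of size $m/\rho$. Suppose that $z$ is the nearest codeword to $x$. Ascending from $z$ to $x$, we see that $x$ differs from $z$ in exactly one entry in each of $f(x)$ blocks of $\pi(z)$, and that the cells of $x$ correspond to the other blocks.

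We claim that $\pi(z)$ does not depend on $z$. As $H(m,q)$ is connected, it suffices to consider adjacent vertices $x$ and $xs$ with distinct nearest codewords $z$ and $z'$. These vertices have the same level $i\geq1$, and the entry of $s$ lies in a block of $\pi(z)$ on which $x$ differs from $z$. If $i\geq2$, choose $w\in D(x)$ in a different block. Then $s\notin U(xw)$, so $xw$ and $xws=xsw$ are adjacent vertices of level $i-1$ with nearest codewords $z$ and $z'$. We may therefore assume that $i=1$. Since $x$ and $xs$ have the same cells, $\pi(z)$ and $\pi(z')$ share $\rho-1$ blocks. So they are equal, which proves the claim.

Let $M_1,\dots,M_\rho$ be the blocks. Put $f_j(x)=0$ if $x$ has a cell corresponding to $M_j$, and $f_j(x)=1$ otherwise, so that $f=\sum_jf_j$. By the second paragraph, $f_j$ is unchanged by every move outside $M_j$. Hence $f_j(x)$ depends only on the restriction of $x$ to $M_j$, and $C=P_1\times\dots\times P_\rho$, where $P_j$ is the set of restrictions on which $f_j$ vanishes. Each $P_j$ has minimum distance at least $3$. It has covering radius $1$ by the third paragraph, and so it is perfect.
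\end{proof}

\begin{proof}[Proof of Theorem \ref{maincodes}]
The codes in (a) and (b) are completely regular by Example \ref{exarith}. Conversely, let $C$ be completely regular with $\delta\geq3$ and $\rho\geq K\sqrt{m(q-1)}$. Then $b_0=m(q-1)$ and $c_1=1$, and Theorem \ref{main} applies. Case (iii) is impossible, because there $c_1>\rho$. In case (i), Proposition \ref{product} gives (b).

In case (ii) we have $\gamma=1$ and $b_1+c_1=\ell=m(q-1)$. So $C_1$ contains no edge, which forces $q=2$ and $m=\ell$. The intersection numbers determine the ratios $|C_i|/|C|$, and hence determine $|C|$. They agree with those of $\Rep(m,2)$, so $|C|=2$. A completely regular code with two codewords has minimum distance $1$ or $m$ \cite[Lem.~2.14]{ggp}, and so (a) holds.

The repetition code is completely transitive \cite[Ex.~2.6]{ggp}. If $P$ is a completely transitive perfect single-error-correcting code, then $\Aut(P)\wr S_\rho$ is transitive on each level of $P^\rho$. Finally, suppose that $C=P_1\times\dots\times P_\rho$ is completely transitive. The partition into blocks was defined in terms of $C$ alone, so $\Aut(C)$ preserves it. A vertex of $C_1$ restricts to a non-codeword on exactly one block. Transitivity on $C_1$ therefore shows that the $P_i$ are pairwise equivalent, and that $\Aut(P_i)$ is transitive on the non-codewords of $P_i$. Each of these is adjacent to a unique codeword, so $\Aut(P_i)$ is also transitive on $P_i$.
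\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
(a) The eigenvalues of $C$ have the form $m(q-1)-qw_i$ for integers $0=w_0<w_1<\dots<w_\rho$, where $w_1=\delta'$. Koolen, Lee and Martin \cite[Sec.~2.2]{klm} proved that $w_i-w_{i-1}\leq w_1$ for all $i$, so $w_\rho\leq\rho\delta'$. The quotient matrix is conjugate to a symmetric matrix by a diagonal matrix, so each of its diagonal entries is at least its least eigenvalue. This gives $b_i+c_i\leq qw_\rho$ for all $i$, and hence $N\leq q\rho\delta'$. If $\rho\geq K^2q\delta'$, it follows that $\rho^2\geq K^2N$, and Theorem \ref{main} applies.

(b) The codes in Theorem \ref{maincodes} have either two codewords or minimum distance $3$, so $\rho<K\sqrt{m(q-1)}$. The remaining assertions follow from $\delta\leq2\rho+1$ and the covering bound $|C|(1+m(q-1))^\rho\geq q^m$.
\end{proof}

\end{document}
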